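\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\def\g{\mathfrak g}\def\h{\mathfrak h}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Kb{\mathbb K}
\def\G{\mathrm G}\def\Wv{\mathrm W}\def\Vv{\mathrm V}\def\Xv{\mathrm X}
\def\Sp{\mathrm{Sp}}\def\Og{\mathrm O}\def\Ug{\mathrm U}\def\SO{\mathrm{SO}}
\def\Ss{\mathcal S}\def\Ee{\mathcal E}\def\Wh{\mathcal W}
\def\wt{\widetilde}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Symmetry breaking operators for arbitrary dual pairs]{Symmetry breaking operators\\ for arbitrary real reductive dual pairs}
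\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\G,\G')$ be an irreducible real reductive dual pair, with $\G$ the smaller member, and let $\Pi$ be any genuine irreducible admissible representation of $\wt\G$. We compute the Weyl symbol of the operator obtained by integrating the Weil representation against the character of $\Pi$, the integral being regularized when it diverges. McKee, Pasquale and Przebinda did this for compact $\G$. On every Cartan subalgebra, the answer comes from Harish-Chandra's formula for the character by replacing each one-variable exponential with a Whittaker function. The singular terms arise by analytic continuation in one parameter. For the equal rank unitary and general linear pairs, and for $(\Sp_{2n},\Og_{2n+1})$, it follows that the symbol of every symmetry breaking operator is an explicit locally integrable function.
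\end{abstract}

\tableofcontents

\section*{\bf Introduction}

Let $\Wv$ be a real symplectic space, let $\omega$ be the Weil representation of $\wt\Sp(\Wv)$ on $L^2(\Xv)$, and let $(\G,\G')$ be an irreducible reductive dual pair in $\Sp(\Wv)$. Suppose that $\Pi\otimes\Pi'$ occurs in Howe's correspondence. Up to a scalar there is one way to map $\omega^\infty$ onto $\Pi\otimes\Pi'$, \cite{How89}. This symmetry breaking operator, followed by the embedding of $\Pi\otimes\Pi'$ in the distribution vectors, maps $\Ss(\Xv)$ to $\Ss'(\Xv)$. Its Weyl symbol $f_{\Pi\otimes\Pi'}\in\Ss'(\Wv)$ is the intertwining distribution of \cite{Prz93}. The candidate for it is
\begin{equation}\label{int}
\int_\G\check\Theta_\Pi(\tilde g)\,T(\tilde g)\,dg\,,
\end{equation}
where $\check\Theta_\Pi(\tilde g)=\Theta_\Pi(\tilde g^{-1})$, $\Theta_\Pi$ is the character of $\Pi$, and $T(\tilde g)$ is the symbol of $\omega(\tilde g)$.

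McKee, Pasquale and Przebinda \cite{MPP25} evaluated \eqref{int} for compact $\G$. Up to an unspecified constant, it is a product of Laguerre functions and derivatives of Dirac measures, integrated against the elliptic orbital integral on $\Wv$. They determined the constant for $(\Ug_l,\Ug_{l'})$ in \cite{MPP23}. For noncompact $\G$, the integral \eqref{int} and its version with matrix coefficients have been used within their range of convergence to construct theta lifts, \cite{Li89,Prz93,He00}. To our knowledge \eqref{int} has not been evaluated in that generality. The obstacle is that it is a Fourier transform on the Lie algebra $\g$, and this transform mixes the Cartan subalgebras.

We remove the compactness assumption. One member of each pair is the smaller one, in the sense of \eqref{small}, and we call it $\G$. In Cayley coordinates, the numerator of $\check\Theta_\Pi$ on a Cartan subalgebra is locally a finite sum $\sum c(\sigma,\xi)\prod_j\xi_j(t_j)$, where each $\xi_j$ is a character of a one-dimensional torus. We form, with the same coefficients, the function
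\[
u_s(y)=\frac{\gamma_\h}{\varpi(y)}\sum_{\sigma,\xi} c(\sigma,\xi)\prod_j\Wh_{\xi_j,s}(\sigma_jy_j)\,.
\]
Here $\varpi$ is a product of roots, $\gamma_\h$ is an explicit constant, and $\Wh_{\xi,s}$ is a Whittaker function multiplied by a gamma factor. Let $\tau:\Wv\to\g$ be the moment map. We prove that $u_s\circ\tau$ is locally integrable for $\Re s<-\frac12$, and that \eqref{int} is the value of its analytic continuation at an explicit point $s_0$. For orthogonal groups there is a second term of the same kind. This covers every tempered $\Pi$. When \eqref{int} diverges, the leading Laurent coefficient at $s_0$ takes its place.

The reduction of \eqref{int} to $\g$ by the Cayley transform is that of \cite{Prz93,MPP25}. Our regularization is a variant of the doubling zeta integral of \cite{PSR87,LR05}. The new step is the computation of the Fourier transform. It satisfies a Whittaker equation in each variable, so only finitely many coefficients are unknown. For large $s$ they can be read off at infinity, where all Cartan subalgebras but one contribute negligibly.

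Two points are not settled here. First, our distribution is a multiple of $f_{\Pi\otimes\Pi'}$, and we show that the multiple is non-zero in the cases listed in Theorem \ref{sbo}. These include all pairs of type II, the stable range, the equal rank pairs named in the abstract, and the discrete spectrum. The general case is essentially the question on doubling zeta integrals raised in \cite[\S11]{GQT14}, which we do not address. Second, if $\G$ is orthogonal and \eqref{int} diverges, we only obtain a linear combination of the intertwining distributions of $\Pi$ and $\Pi\otimes\det$.

Sections \ref{s:not} and \ref{s:num} fix the notation, and section \ref{s:main} states the results. The Fourier transform is computed in sections \ref{s:orb}--\ref{s:four} and pulled back to $\Wv$ in section \ref{s:pull}. Section \ref{s:orth} treats the second component of an orthogonal group, section \ref{s:sbo} identifies the operator, and section \ref{s:ex} gives examples. The appendix concerns the special functions.

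\section{\bf Notation and preliminaries}\label{s:not}

We use the realization $\omega=\Op\circ\mathcal K\circ T$ of \cite{AP14,MPP25}, in which $\Op\circ\mathcal K$ is the Weyl quantization. Fix a positive compatible complex structure on $\Wv$ such that $\G$ is stable under the adjoint $*$ for the resulting scalar product. Let $dw$ be the Liouville measure. Set
\[
\g^c=\{x\in\g;\ \det(1-x)_\Wv\neq0\}\,,\qquad c(x)=(x+1)(x-1)^{-1}\,.
\]
If $\tilde c(x)$ lies over $c(x)$ and $\Theta$ is the character of $\omega$, then
\begin{equation}\label{T}
T(\tilde c(x))=\Theta(\tilde c(x))\,\chi_x(w)\,dw\,,\qquad \chi_x(w)=e^{i\frac\pi2\langle xw,w\rangle}\,.
\end{equation}
The function $\Theta(\tilde c(x))$ is locally a constant multiple of $|\det(1-x)_\Wv|^{1/2}$, and its square is real. The word \emph{orthogonal} refers to $\Og_{p,q}$ and $\Og_N(\C)$. For these groups let $\G^+=\{g;\ \det(-g)=1\}$. For all other groups let $\G^+=\G$. Then $c(\g^c)$ has full measure in $\G^+$.

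The algebra $\g_\C$ is $\mathfrak{gl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, or the sum of two copies of one of them. Put $r=N$, $N-1$, $N+1$, respectively. Define $N'$ and $r'$ in the same way for $\G'$. Since $r+r'=N+N'$, we may label the two members so that
\begin{equation}\label{small}
N'\geq r\,,\qquad\text{and we set}\qquad s_0=\tfrac12(N'-r-1)\geq-\tfrac12\,.
\end{equation}

A Cartan subalgebra $\h\subseteq\g$ has coordinates $z_1,\dots,z_l$ such that the non-zero weights of $\Wv_\C$ are the $\pm z_i$, each with multiplicity $N'$. The roots are among $\pm z_i\pm z_j$, $\pm z_i$, $\pm2z_i$. Let $\pi$ be the product of the $n$ positive roots. Define invariant functions on $\g$ by
\[
B(x,y)=\tfrac1{2N'}\tr_\Wv(xy)\,,\qquad \ch(x)=|\det(1-x)_\Wv|^{1/2N'}\,,\qquad [x]=\prod_i(1+|z_i(x)|)\,.
\]
On $\h$ we have $B(x,y)=\sum_iz_i(x)z_i(y)$ and $\ch^2=\prod_i|1-z_i^2|$. The measures on $\g$, $\h$ and $\g/\h$ are those defined by $B$. The Jacobian of $c$ is a constant multiple of $\ch^{-2r}$, \cite[Appendix B]{MPP25}, and we normalize the Haar measure by $dg=\ch(x)^{-2r}dx$ on $c(\g^c)$. The Weyl denominator at $c(x)$ is locally a constant multiple of $\pi(x)\ch(x)^{1-r}$.

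The moment map $\tau$, the Fourier transform, and the function $\psi_\phi$ attached to $\phi\in\Ss(\Wv)$ are defined by
\[
\chi_x(w)=e^{iB(x,\tau(w))}\,,\qquad \hat F(y)=\int_\g F(x)e^{iB(x,y)}dx\,,\qquad \psi_\phi(x)=\int_\Wv\chi_x(w)\phi(w)\,dw\,.
\]
We also need, with determinants taken on $\Wv$,
\[
\|g\|=\det(1+gg^*)^{1/2N'}\,,\qquad \varrho(x)=\det(1+xx^*)^{1/4N'}\,.
\]
Then $\|c(x)\|$ is a constant multiple of $\varrho(x)^2\ch(x)^{-2}$. Let $\Ss_b$ be the Fr\'echet space of smooth functions on $\g$ all of whose derivatives are $O(\varrho^{-b})$. Diagonalizing the quadratic form $\langle xw,w\rangle$ and estimating Fresnel integrals gives $\psi_\phi=O(\varrho^{-N'})$. Derivatives of $\psi_\phi$ are again of the form $\psi_\phi$. Hence $\phi\mapsto\psi_\phi$ is a continuous map $\Ss(\Wv)\to\Ss_{N'}$. Since $\varrho\to\infty$ at infinity, $C_c^\infty(\g)$ is dense in $\Ss_b$ for the topology of $\Ss_{b'}$ whenever $b'<b$.

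\section{\bf Cartan subalgebras and the numerator of a character}\label{s:num}

Each Cartan subalgebra is a direct sum of \emph{blocks} isomorphic to $\R$, $\C$ or $i\R$. We call them real, complex and elliptic, and write $x=(x_j)$. With suitable signs, the $z_i$ are the $x_j$ together with the $\bar x_j$ of the complex blocks. A real root involves only real blocks or equals $\pm(x_j+\bar x_j)$. An imaginary root involves only elliptic blocks or equals $\pm(x_j-\bar x_j)$. We number the real blocks $1,\dots,a$ and the complex blocks $a+1,\dots,k$. Thus $k$ is the split rank of $\h$. Set
\[
\varpi(x)=\prod_{\alpha>0\text{ imaginary}}\alpha(x)\prod_{\alpha>0\text{ not imaginary}}|\alpha(x)|\,,\qquad \gamma_\h=(2\pi)^n\,i^{\,n_c-n_{nc}}\,,
\]
where $n_c$ and $n_{nc}$ count the compact and the noncompact positive imaginary roots.

For $\sigma\in\{\pm1\}^k$, completed by $\sigma_j=1$ on the elliptic blocks, let
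\[
t_j=\frac{1-\sigma_jx_j}{1+\sigma_jx_j}\,,\qquad
\h_\sigma=\{x\in\h;\ 0<|t_j|<1\text{ for }j\le k,\ \ |t_1|<\dots<|t_a|\}\,.
\]
The set $\h_\sigma$ meets no real root hyperplane. As $\sigma$ and the numbering of the real blocks vary, these sets cover $\h$ up to a null set. A \emph{character} of a real, complex or elliptic block is, respectively, a function
\[
\xi(t)=\sgn(t)^\epsilon|t|^\lambda\,,\qquad \xi(t)=t^\lambda\bar t^{\lambda'}\ \ (\lambda-\lambda'\in\mathbb Z)\,,\qquad \xi(t)=t^\lambda\ \ (|\arg t|<\pi)\,.
\]
The radial part of an invariant differential operator $D$ is the operator on $\h$ that sends $\pi F|_\h$ to $\pi(DF)|_\h$ for invariant $F$. Let $e_\nu$ be the $\nu$-th elementary symmetric polynomial, and put
\[
M_{i,s}=\tfrac12(1-z_i^2)\partial_{z_i}+sz_i=\ch^{2s}\circ M_{i,0}\circ\ch^{-2s}\,.
\]

A $\G$-invariant locally integrable function $A$ on $\g^c$ is called \emph{admissible} if it has the following two properties.
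\begin{enumerate}
\item[(A1)] For each $\h$, each numbering and each $\sigma$, there is a finite expansion
\begin{equation}\label{num}
\varpi(x)A(x)=\sum_\xi c(\sigma,\xi)\prod_j\xi_j(t_j)\qquad(x\in\h_\sigma)\,.
\end{equation}
\item[(A2)] There are $\mu\in\C^l$ and invariant differential operators $D_1,\dots,D_l$, with coefficients in $\C[\g][\det(1-x)^{-1}]$ and radial parts $e_\nu(M_{1,0}^2,\dots,M_{l,0}^2)$, such that $D_\nu A=e_\nu(\mu_1^2,\dots,\mu_l^2)A$ in the sense of distributions on $\g^c$.
\end{enumerate}
Set
\[
F_s=A\ch^{2s}\,,\qquad P(X)=\prod_i(X^2-\mu_i^2)\,,\qquad \kappa=\max_i|\Re\mu_i|\,.
\]
By (A2), $P(M_{i,0})$ annihilates \eqref{num}. So every exponent $\lambda,\lambda'$ in \eqref{num} is a root of $P$. With $d(z)=\min|1\pm z|$, it follows that
\begin{equation}\label{bound}
|\varpi F_s|\le C\prod_id(z_i)^{\Re s-\kappa}(1+|z_i|)^{\Re s+\kappa}\,.
\end{equation}

\begin{lem}\label{adm}
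Let $\Pi$ be a genuine irreducible admissible representation of $\wt\G$. Then
\begin{equation}\label{API}
A_\Pi(x)=\check\Theta_\Pi(\tilde c(x))\,\Theta(\tilde c(x))\ch(x)^{-2r-2s_0}
\end{equation}
is admissible.
\end{lem}

\begin{proof}
The product does not depend on the lift. Since $N'-2r-2s_0=1-r$, it is locally a constant multiple of $\check\Theta_\Pi(\tilde c(x))\ch^{1-r}$. Thus $\pi A_\Pi$ is locally a constant multiple of the Weyl numerator of $\check\Theta_\Pi$. The map $c$ is an open immersion of algebraic varieties, and $M_{i,0}=-t\partial_t$ for $t=(1-z_i)/(1+z_i)$. So (A2) is Harish-Chandra's formula for the radial parts of the center of the enveloping algebra.

The numerator extends analytically to the complement of the real walls and is an exponential polynomial there, \cite{HC65a}. Its polynomial coefficients are constants, \cite{FS74}. If a sum of monomials is single valued around $t_j=0$, so is each monomial. The components of $\h_\sigma$ differ by the signs of $t_1,\dots,t_a$, and we expand in characters of these signs. This gives (A1).
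\end{proof}

By \eqref{T}, the integral of $\check\Theta_\Pi(\tilde g)T(\tilde g)(\phi)$ over $\G^+$ is formally $\int_\g F_{s_0}\psi_\phi\,dx$, with $A=A_\Pi$.

\section{\bf Main results}\label{main results}\label{s:main}

Let $\Psi$ be Tricomi's confluent hypergeometric function, and set
\[
U_{\lambda,s}(y)=\zeta^{1+s+\lambda}\,\Psi(1+s+\lambda,2s+2;\zeta)\,,\qquad \zeta=-2iy\,,\quad|\arg\zeta|<\pi\,.
\]
For a character $\xi(t)=t^\lambda$ of an elliptic block and $b>0$, define
\begin{equation}\label{Well}
\Wh_{\xi,s}(ib)=\frac{2\pi\,2^{s-\lambda}}{\Gamma(-s-\lambda)}\,\frac{e^{-b}}{b^{1+s+\lambda}}\,U_{\lambda,s}(ib)\,,\qquad \Wh_{\xi,s}(-ib)=\Wh_{\xi^{-1},s}(ib)\,.
\end{equation}
On a block $\Kb=\R$ or $\C$, let $\tr$ be the trace to $\R$, and let $|y|_\Kb$ be $|y|$ or $y\bar y$. For $\Re y\neq0$ define
\begin{equation}\label{Wsplit}
\Wh_{\xi,s}(y)=\Gamma_{\xi,s}\,\frac{|2|_\Kb^s}{\xi(2)}\,\frac{e^{i\tr y}}{\xi(y)\,|y|_\Kb^{s+1}}\cdot
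\begin{cases}U_{\lambda,s}(y)&\text{if }\Kb=\R\,,\\ U_{\lambda,s}(y)\,U_{\lambda',s}(\bar y)&\text{if }\Kb=\C\,,\end{cases}
\end{equation}
where, respectively,
\[
\Gamma_{\xi,s}=2(-i)^\epsilon\,\Gamma(1+s+\lambda)\cos\tfrac\pi2(1+s+\lambda-\epsilon)\,,\qquad
\Gamma_{\xi,s}=2\pi(-i)^{\lambda-\lambda'}\,\frac{\Gamma(1+s+\lambda)}{\Gamma(-s-\lambda')}\,.
\]
Call a regular element $y\in\h$ \emph{generic} if all $y_j\neq0$, if $\Re y_j\ne0$ on the complex blocks, and if the real blocks can be numbered so that $|y_1|>\dots>|y_a|$. Using this numbering in \eqref{num}, set
\begin{equation}\label{u}
u_s(y)=\frac{\gamma_\h}{\varpi(y)}\sum_{\sigma}\sum_\xi c(\sigma,\xi)\prod_j\Wh_{\xi_j,s}(\sigma_jy_j)\,.
\end{equation}

\begin{thm}\label{four}
Let $A$ be admissible. The function $F_s$ is a tempered distribution on $\g$ for $\Re s>\kappa-1$, and this family extends meromorphically to $s\in\C$. For $s$ outside a discrete set, $\hat F_s=u_s$ on the generic set. If in addition $\Re s<-\frac12$, then $u_s$ is locally integrable and $\hat F_s=u_s$ on all of $\g$.
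\end{thm}

\begin{thm}\label{pull}
Let $A$ be admissible. For $\Re s<-\frac12$, outside a discrete set, the integral
\begin{equation}\label{fs}
f_s(\phi)=\int_\Wv u_s(\tau(w))\,\phi(w)\,dw\qquad(\phi\in\Ss(\Wv))
\end{equation}
converges absolutely. The tempered distributions $f_s$ extend meromorphically to $\Re s<s_0+\frac12$. At each point, the order of the pole of $f_s$ is at most that of $F_s$.
\end{thm}

Now let $A=A_\Pi$. The integral \eqref{int} converges absolutely if
\begin{equation}\label{conv}
\int_\G|\Theta_\Pi(\tilde g)|\,\|g\|^{-N'/2}dg<\infty\,.
\end{equation}
This holds for every tempered $\Pi$. Indeed, $\|g\|^{-N'/2}\le C\,\Xi(g)\|g\|^{-1/2}$ by \eqref{Xi} below, and the estimates of \cite{HC66} apply (\cite{MW18} for the non-identity component of an even orthogonal group).

If $\G=\Og(\Vv)$ and $\Wv=\Hom(\Vv',\Vv)$, let $\mathcal L$ be the set of non-isotropic lines $L\subseteq\Vv$. The dual pair $(\G_L,\G')$, with $\G_L=\Og(L^\perp)$, acts on $\Wv_L=\Hom(\Vv',L^\perp)$. Let $dL$ be the invariant measure on $\mathcal L$ defined by $B$ on $\g/\g_L$. In section \ref{s:orth} we attach to $\Pi$ an admissible function $A_\Pi^L$ on $\g_L$. Let $f^L_s\in\Ss'(\Wv_L)$ be the corresponding family \eqref{fs}.

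\begin{thm}\label{main}
Suppose that $\Pi$ satisfies \eqref{conv}. Then $F_s$, $f_s$ and $f^L_s$ are holomorphic at $s_0$, and for $\phi\in\Ss(\Wv)$,
\begin{equation}\label{mainf}
\int_\G\check\Theta_\Pi(\tilde g)T(\tilde g)(\phi)\,dg=f_{s_0}(\phi)+\int_{\mathcal L}f^L_{s_0}(\phi|_{\Wv_L})\,dL\,,
\end{equation}
where the last term is present only if $\G$ is orthogonal.
\end{thm}

If \eqref{conv} holds, let $f_\Pi$ be the distribution \eqref{mainf}. Otherwise, let $m\ge0$ be the order of the pole of $F_s$ at $s_0$, and put
\[
f_\Pi=\lim_{s\to s_0}(s-s_0)^mf_s\,.
\]
We agree that $f_{\Pi\otimes\Pi'}=0$ if $\Pi$ does not occur in Howe's correspondence.

\begin{thm}\label{sbo}
If $\G$ is not orthogonal, or if \eqref{conv} holds, then $f_\Pi$ is a multiple of $f_{\Pi\otimes\Pi'}$. In the remaining case it is a linear combination of the intertwining distributions of $\Pi$ and $\Pi\otimes\det$. If $\Pi$ occurs in Howe's correspondence, then $f_\Pi\neq0$ in each of the following cases:
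\begin{enumerate}
\item[(a)] the pair is of type II;
\item[(b)] the pair is of type I and in the stable range;
\item[(c)] $N'=r$ and $\G$ is not orthogonal;
\item[(d)] $\Pi$ is a subrepresentation of $L^2(\Xv)$, as happens whenever $\G$ or $\G'$ is compact.
\end{enumerate}
\end{thm}

\begin{cor}\label{reg}
Let $(\G,\G')$ be one of the pairs
\begin{gather*}
(\Ug_{p,q},\Ug_{p',q'})\ \text{ with }p+q=p'+q'\,,\qquad(\mathrm{GL}_d(\mathbb D),\mathrm{GL}_d(\mathbb D))\ \text{ with }\mathbb D=\R,\C,\mathbb H\,,\\
(\Sp_{2d}(\R),\Og_{p,2d+1-p})\,,\qquad(\Sp_{2d}(\C),\Og_{2d+1}(\C))\,.
\end{gather*}
For every $\Pi\otimes\Pi'$ in Howe's correspondence, $f_{\Pi\otimes\Pi'}$ is a locally integrable function. It is a multiple of $u^*\circ\tau$, where $u^*=\lim_{s\to-1/2}(s+\frac12)^mu_s$.
\end{cor}

\begin{rem}
By the integration formula on $\Wv$ of \cite{MPP15}, \eqref{fs} is a sum, over the Cartan subspaces of $\Wv$, of integrals of $\varpi u_s$ against the orbital integrals of $\phi$. This is the form in which \cite{MPP25} states the compact case. Formula \eqref{u} is exactly as explicit as the character of $\Pi$. The coefficients $c(\sigma,\xi)$ are given by Harish-Chandra's constants for a discrete series, and by $\mathfrak n$-homology in general, \cite{HS83}.
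\end{rem}

\section{\bf Orbital integrals on $\g$}\label{s:orb}

Let $\G^0$ be the identity component of $\G$, and let $\mathrm H$ be the centralizer of $\h$ in $\G^0$. For regular $x\in\h$ put
\[
\mu_x(\psi)=\int_{\G^0/\mathrm H}\psi(g.x)\,d(g\mathrm H)\,,\qquad\Phi_\psi(x)=\overline{\varpi(x)}\,\mu_x(\psi)\,.
\]
For invariant $F$, Weyl's integration formula reads
\begin{equation}\label{weyl}
\int_\g F\psi\,dx=\sum_\h\frac1{|W(\G^0,\h)|}\int_\h\varpi F\,\Phi_\psi\,dx\,,
\end{equation}
where $\h$ runs over the conjugacy classes of Cartan subalgebras. A \emph{chamber} is a component of the complement of the real and imaginary root hyperplanes.

The Fourier transform $\hat\mu_x$ is a locally integrable function, analytic on the regular set. For regular $x\in\h'$ and $y\in\h$, put $K(x,y)=\overline{\varpi(x)}\varpi(y)\hat\mu_x(y)$. The following facts are due to Harish-Chandra and Rossmann, \cite{HC65b,Ros78}, \cite[Part I]{Var77}. They result from the case of an elliptic $x$ by parabolic induction.

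\begin{pro}\label{kernel}
\begin{enumerate}
\item[(a)] Let $C'$ be a chamber of $\h'$, and let $C$ be a component of the complement of the real root hyperplanes in $\h$. On $C'\times C$,
\[
K(x,y)=\sum_wa_w\,e^{iB(wx,y)}\,,
\]
where $w$ runs over the isomorphisms $\h'_\C\to\h_\C$ induced by inner automorphisms of $\g_\C$. The $a_w$ are constants, and $|e^{iB(wx,y)}|\le1$ on $C'\times C$ if $a_w\neq0$.
\item[(b)] $K=0$ unless $\h'$ is conjugate to $\h$ or has smaller split rank than $\h$.
\item[(c)] If $\h'=\h$, then $K(x,y)=\gamma_\h\sum_{w\in W(\G^0,\h)}\frac{\varpi(wx)}{\varpi(x)}\,e^{iB(wx,y)}$.
\end{enumerate}
\end{pro}

With our measures, the constant in (c) is given by stationary phase at the point $x$ of the orbit. Each positive root contributes $2\pi$. In addition, each compact imaginary root contributes $i$ and each noncompact one $-i$.

For $b\in\R$, let $\Ee_b$ be the space of functions on the chambers of $\h$ that are smooth, with all derivatives $O([x]^{-b})$.

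\begin{lem}\label{orbest}
Let $b>r-1$. For every small $\varepsilon>0$,
\begin{equation}\label{orb0}
|\pi(x)|\,\mu_x(\varrho^{-b})\le C\,[x]^{r-1-b}\big([x]/\ch(x)\big)^{\varepsilon}\,.
\end{equation}
If $r-1<b'<b$, then $\psi\mapsto\Phi_\psi$ is a continuous map $\Ss_b\to\Ee_{b'-r+1}$.
\end{lem}

\begin{proof}
Let $X$ be the split Cartan component of $g$. Then $\|g\|$ is comparable to $\prod_ie^{|z_i(X)|}$, and $\sum_{\alpha>0}|\alpha(X)|\le(r-1)\sum_i|z_i(X)|$. Hence Harish-Chandra's function $\Xi$ satisfies
\begin{equation}\label{Xi}
\|g\|^{-(r-1)/2}\le C\,\Xi(g)\,.
\end{equation}
Weyl's inequality between eigenvalues and singular values gives $[x]\le C\varrho(g.x)$. Therefore
\[
\varrho(g.x)^{-b}\le C\ch(x)^{1-r}\,[x]^{r-1-b}\big([x]/\ch(x)\big)^\varepsilon\;\Xi(c(g.x))\,\|c(g.x)\|^{-\varepsilon/2}\,.
\]
The orbital integrals of $\Xi\,\|\cdot\|^{-\varepsilon/2}$, multiplied by the Weyl denominator, are bounded, \cite[Theorem 5]{HC66}. This proves \eqref{orb0}.

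For the derivatives we follow Harish-Chandra. Let $\psi\in C_c^\infty(\g)$. Then $\Phi_\psi$ is smooth on the closure of each chamber $C$, and $p(\partial)\Phi_\psi=\Phi_{p(\partial)\psi}$ for invariant polynomials $p$. Sobolev's integral representation in the cone $x+C\subseteq C$ expresses $\partial^\alpha\Phi_\psi(x)$ through integrals of $\Phi_\psi$ and of its derivatives $\partial^\beta\Phi_\psi$ of one large order. The kernels are of class $C^n$ and are supported in the part of the cone within distance $1$ of $x$. Each $\partial^\beta$ is a sum of products $q(\partial)p(\partial)$ with $p$ invariant and $\deg q\le n$. Moving $q(\partial)$ onto the kernels, we get
\[
|\partial^\alpha\Phi_\psi(x)|\le C\sum_p\int_{|v|\le1}|\Phi_{p(\partial)\psi}(x+v)|\,dv\,,
\]
where the sum is finite. The last factor in \eqref{orb0} is uniformly locally integrable. So $\psi\mapsto\Phi_\psi$ is continuous on $C_c^\infty(\g)$ for the topologies of $\Ss_{b'}$ and $\Ee_{b'-r+1}$. The lemma follows by density and \eqref{orb0}.
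\end{proof}

\section{\bf Analytic continuation}\label{s:cont}

In sections \ref{s:cont}--\ref{s:pull}, $A$ is any admissible function.

\begin{lem}\label{cont}
For $2\Re s<b-1$ there is a meromorphic family $I^\h_s$ of continuous linear forms on $\Ee_b$. It is compatible with changes of $b$, its poles lie in a discrete set independent of $b$, and $I_s^\h(\varphi)=\int_\h\varpi F_s\,\varphi\,dx$ if $\Re s>\kappa-1$.
\end{lem}

\begin{proof}
It suffices to treat one term of \eqref{num} on one set $\h_\sigma$. Subdivide $\h_\sigma$ by the chambers, by the signs of the real $t_j$, and according to whether $|t_j|<\frac12$. Call $t_j$ \emph{near} if $j\le k$ and $|t_j|<\frac12$, and \emph{far} otherwise. By the description of the roots, each piece is the product of a set in the near variables and a set in the far variables.

The near real variables satisfy $|t_1|<\dots<|t_p|<\frac12$. Write them as $t_j=\pm\frac12\rho_j\cdots\rho_p$ with $0<\rho_j<1$. For the near complex variables use polar coordinates on half-discs. The integrand is then a monomial in the radial variables times a smooth function. The exponents of the monomial are affine in $s$ with positive slope. Taylor's formula continues the integral over the near variables to all $s$, and involves finitely many derivatives of $\varphi$. Away from the poles, the result is $O(\prod(1+|z_i|)^{2\Re s-b})$, the product being over the far coordinates. This is integrable if $2\Re s-b<-1$.
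\end{proof}

For $\psi\in\Ss_b$, $b>r-1$, and $2\Re s<b-r$, we now define
\begin{equation}\label{Fs}
F_s(\psi)=\sum_\h|W(\G^0,\h)|^{-1}I^\h_s(\Phi_\psi)\,.
\end{equation}
By \eqref{weyl}, this continues the function $F_s$. Since $\Ss(\g)\subseteq\Ss_b$ for all $b$, the first assertion of Theorem \ref{four} follows. By density, the order of a pole of $F_s$ on $\Ss_b$ equals its order on $C_c^\infty(\g)$.

By Proposition \ref{kernel}(a), $K(\cdot,y)\in\Ee_0$, with seminorms of polynomial growth in $y$. For $\Re s<-\frac12$, away from the poles, we may thus put
\begin{equation}\label{Lam}
\Lambda_s(y)=\sum_{\h'}|W(\G^0,\h')|^{-1}I^{\h'}_s(K(\cdot,y))\qquad(y\in\h)\,.
\end{equation}
For $\nu\in\Ss(\g)$ we have $\Phi_{\hat\nu}=\int_\g K(\cdot,y)\varpi(y)^{-1}\nu(y)\,dy$, an integral that converges in $\Ee_0$. Hence
\begin{equation}\label{locint}
\hat F_s=\Lambda_s/\varpi\ \text{ on all of }\g\,,\qquad|\Lambda_s(y)|\le C(1+|y|)^M\qquad(\Re s<-\tfrac12)\,.
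\end{equation}
Off the real root hyperplanes, $\Lambda_s$ is continuous. It is of class $C^p$ there if $2\Re s<-p-1$, because the $y$-derivatives of $K$ of order $p$ lie in $\Ee_{-p}$.

For each block choose a half-line $\Sigma_j$, or a half-plane $\Sigma_j=\{\pm\Re y_j>0\}$ if the block is complex. Let
\[
\Omega=\{y\in\textstyle\prod_j\Sigma_j;\ |y_1|>\dots>|y_a|\}\,.
\]
This is a convex set that meets no real root hyperplane. For $\eta\in C_c^\infty(\Omega)$, integration by parts shows that $\int K(\cdot,y)\eta(y)dy$ lies in every $\Ee_b$. So $\Lambda_s|_\Omega$ extends to a meromorphic family of distributions for $s\in\C$. For $\Re s>\kappa-1$,
\begin{equation}\label{Lameta}
\Lambda_s(\eta)=\sum_{\h'}\frac1{|W(\G^0,\h')|}\int_{\h'}\varpi F_s(x)\int_\Omega K(x,y)\eta(y)\,dy\,dx\,.
\end{equation}
Put $\Lambda^0_s=\varpi u_s$ on $\Omega$. To prove Theorem \ref{four}, it remains to show that $\Lambda_s=\Lambda_s^0$ on $\Omega$. By analytic continuation, it is enough to do so for large real $s$.

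\section{\bf The differential equations}\label{s:ode}

The Fourier transform of $M_{i,s}$ is
\[
\hat M_i=-\tfrac i2\big(z_i\partial_{z_i}^2+(2s+2)\partial_{z_i}+z_i\big)\,.
\]

\begin{lem}\label{ode}
For each $i$, $P(\hat M_i)\Lambda_s=0$ on $\Omega$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the algebra of polynomial differential operators on $\g$. The radial part maps the invariants in $\mathcal D$ onto the Weyl group invariant polynomial differential operators on $\h$, \cite{Wal93,LS95}. Its kernel is contained in $\mathcal D\ad(\g)$, \cite{LS96}.

Choose an invariant $D'_\nu\in\mathcal D$, depending polynomially on $s$, with radial part $e_\nu(M_{1,s}^2,\dots,M_{l,s}^2)$. After clearing denominators, $D'_\nu-\ch^{2s}D_\nu\ch^{-2s}$ lies in the kernel. It therefore annihilates invariant distributions on $\g^c$. Thus
\[
D_\nu'F_s=e_\nu(\mu_1^2,\dots,\mu_l^2)F_s
\]
on $\g^c$. For large $\Re s$, \eqref{bound} shows that $|\pi|F_s$ is locally bounded by a high power of $|\det(1-x)|$. Cutting off near $\det(1-x)=0$ then extends the equation to $\g$. By continuation it holds for all $s$.

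Taking radial parts commutes with the Fourier transform. Indeed, let $q(x)=B(x,x)$. The Fourier automorphism of $\mathcal D$ is a product of exponentials of multiples of the locally nilpotent derivations $\ad q$ and $\ad q(\partial)$. The radial parts of $q$ and $q(\partial)$ are their restrictions to $\h$.

If $\Re s$ is very negative, then $\Lambda_s$ is highly differentiable on $\Omega$, and \eqref{locint} gives
\[
e_\nu(\hat M_1^2,\dots,\hat M_l^2)\Lambda_s=e_\nu(\mu_1^2,\dots,\mu_l^2)\Lambda_s
\]
at the regular points, hence on $\Omega$. This persists for all $s$. Finally, substitute $X=\hat M_i^2$ in $\prod_j(X-\hat M_j^2)=\sum_\nu(-1)^\nu e_\nu(\hat M_1^2,\dots,\hat M_l^2)X^{l-\nu}$.
\end{proof}

Fix a real $s$ and a block $\Kb=\R$ or $\C$, of degree $d$ over $\R$, with half-line or half-plane $\Sigma$. Let $S$ be the finite dimensional space of solutions on $\Sigma$ of the one or two equations $P(\hat M_i)v=0$ belonging to this block.

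By Lemma \ref{special}(c), a basis of the holomorphic solutions consists of the functions $\partial_\lambda^pv_\lambda(\pm y)$, where $v_\lambda(y)=e^{iy}y^{-s-1-\lambda}U_{\lambda,s}(y)$ and $\lambda$ is a root of $P$ of multiplicity greater than $p$. For $\Kb=\C$, a basis of $S$ consists of the products of such functions of $y$ and of $\bar y$. So each $v\in S$ is a sum of terms $e^{\pm iy}g(y)$, or $e^{\pm iy\pm i\bar y}g(y)$. Each $g$ has an asymptotic expansion in monomials
\[
y^\alpha\bar y^{\alpha'}(\log y)^p(\log\bar y)^{p'}\,,\qquad\text{of \emph{degree} }\Re(\alpha+\alpha')\,,
\]
with the factors in $\bar y$ omitted if $\Kb=\R$. The basis elements with a given exponential have distinct leading monomials. Hence a non-zero $g$ contains a monomial of degree at least $-d(s+\kappa+1)$.

Let $S^0\subseteq S$ be the subspace in which only the exponentials $e^{\pm i\tr y}$ occur. For $\eta\in C_c^\infty(\Sigma)$, $\sigma=\pm1$ and $R>0$, put
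\[
\eta_{\sigma,R}(y)=R^{-d}e^{-i\sigma\tr y}\,\eta(y/R)\,.
\]

\begin{lem}\label{test}
\begin{enumerate}
\item[(a)] Let $v\in S$ and $0\le\eta\neq0$. If $\int v(y+Y)\eta(y)dy$ has polynomial growth as $Y$ runs along each ray of $\Sigma$, then $v\in S^0$.
\item[(b)] There is a finite set of test functions $\eta$ such that, for large $R$,
\[
\|v\|\le CR^{d(s+\kappa+2)}\max_{\sigma,\eta}\Big|\int v\,\eta_{\sigma,R}\Big|\qquad(v\in S^0)\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only $\Kb=\C$ is at issue. Suppose that $v$ contains $e^{\pm i(y-\bar y)}g$. Let $g_0$ be the part of $g$ of top degree $\nu$. On each ray $Y=Re^{i\vartheta}$ along which this exponential grows, the hypothesis forces $R^{-\nu}g_0(Re^{i\vartheta})\to0$. This is a finite sum of terms $R^{i\beta}(\log R)^p$ with $\beta$ real, so it vanishes. Hence $g_0=0$ and $g=0$.

(b) Write $v=\sum_\sigma e^{i\sigma\tr y}g_\sigma$, and put $\nu=d(s+\kappa+1)$. Let $g'_\sigma$ be the part of the expansion of $g_\sigma$ of degree at least $-\nu$. The map $v\mapsto(g'_+,g'_-)$ is injective. The $g'_\sigma$ lie in a fixed finite dimensional space spanned by such monomials and stable under dilations. On that space, dilation by $1/R$ has norm $O(R^\nu\log^MR)$. Choose test functions $\eta$ that span its dual. By non-stationary phase, for some $\delta>0$,
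\[
\int v\,\eta_{\sigma,R}=\int g'_\sigma(Ry)\eta(y)\,dy+O(R^{-\nu-\delta}\|v\|)\,.
\]
Thus $\|v\|\le CR^\nu\log^MR\,\max|\int v\,\eta_{\sigma,R}|+o(1)\|v\|$.
\end{proof}

\section{\bf Proof of Theorem \ref{four}}\label{s:four}

Fix a large real $s$ and a test function $\eta_0$ in the elliptic variables, supported in the chosen half-lines. Integrate $\Lambda_s-\Lambda_s^0$ against $\eta_0$, and call the result $E$. We must show that $E=0$.

By Lemmas \ref{ode} and \ref{special}(c), and since $\Omega$ is convex, $E$ is an element of $S_1\otimes\dots\otimes S_k$. The expression \eqref{Lameta} stays bounded when $\eta$ is translated along a ray of a complex block, and $\Lambda_s^0$ has polynomial growth along such a ray. Lemma \ref{test}(a) then gives $E\in S_1^0\otimes\dots\otimes S_k^0$.

Let $d_j$ be the degree of the $j$-th block. Put
\[
R_j=R^{k+1-j}\,,\qquad Q=\prod_{j\le k}R_j^{d_j}\,,\qquad \eta_R=\eta_0\otimes\bigotimes_{j\le k}(\eta_j)_{\sigma_j,R_j}\,,
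\]
where $\sigma\in\{\pm1\}^k$ and $\eta_j\in C_c^\infty(\Sigma_j)$. For large $R$, $\eta_R$ is supported in $\Omega$.

\begin{lem}\label{key}
As $R\to\infty$, $\ (\Lambda_s-\Lambda_s^0)(\eta_R)=O\big((QR)^{\kappa-s}\big)$.
\end{lem}

\begin{proof}
Let $\zeta\in\h_\C$ satisfy $|e^{iB(\zeta,y)}|\le1$ on $\Omega$, and write $\zeta_i=z_i(\zeta)$. For a non-elliptic coordinate $z_i$, let $j(i)$ be its block. Integration by parts in each $z_i$ gives, for every $M$,
\begin{equation}\label{ibp}
\Big|\int\eta_R(y)e^{iB(\zeta,y)}dy\Big|\le C\prod_{i\text{ elliptic}}(1+|\zeta_i|)^{-M}\prod_{i\text{ non-elliptic}}\big(1+R_{j(i)}|\zeta_i-\sigma_{j(i)}|\big)^{-M}\,.
\end{equation}
Apply this to $\zeta=wx$ in \eqref{Lameta}. Up to order and sign, the $\zeta_i$ are the coordinates of $x$. Moreover $d(\zeta_i)\le|\zeta_i-\sigma_{j(i)}|$. So the product of \eqref{bound} and \eqref{ibp} is at most $CQ^{\kappa-s}[x]^{-2}$, where the coordinate $\zeta_i$ supplies the factor $R_{j(i)}^{\kappa-s}$. We gain a further factor $R^{\kappa-s}$ on each set of the following two kinds.
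\begin{enumerate}
\item[(i)] $|\zeta_i-\sigma_{j(i)}|$ is bounded below for some non-elliptic $i$. Here we use the arbitrary exponent $M$.
\item[(ii)] $d(\zeta_{i'})\le Cd(\zeta_i)$ for some $i,i'$ with $j(i)<j(i')$. Here $R_{j(i')}^{\kappa-s}$ may be replaced by $R_{j(i)}^{\kappa-s}$.
\end{enumerate}

Consider a term of \eqref{Lameta} with $\h'$ not conjugate to $\h$. By Proposition \ref{kernel}(b), $\h'$ has fewer than $k$ non-elliptic blocks. If a non-elliptic $\zeta_i$ comes from an elliptic block of $\h'$, it is purely imaginary and (i) holds. Otherwise there are $i,i'$ with $j(i)<j(i')$ such that $\zeta_i$ and $\zeta_{i'}$ come from the same block of $\h'$. Then $d(\zeta_i)=d(\zeta_{i'})$, and (ii) holds. So these terms are $O((QR)^{\kappa-s})$. (If $k=0$, there are no such terms.)

By Proposition \ref{kernel}(c), the term $\h'=\h$ equals $\gamma_\h\int_\h\varpi F_s\,\hat\eta_R\,dx$, where $\hat\eta_R$ is the Fourier transform on $\h$. Let $\theta$ be a smooth function that is supported in $|t|<\frac12$ and equals $1$ near $0$. Consider
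\[
F^\sigma(x)=\ch(x)^{2s}\sum_\xi c(\sigma,\xi)\prod_j\xi_j(t_j)\prod_{j\le k}\theta(t_j)\,.
\]
This function obeys the bound \eqref{bound}. It equals $\varpi F_s$ wherever all $\theta(t_j)=1$ and $|t_1|<\dots<|t_a|$. The rest of $\h$ is covered by finitely many sets of type (i) or (ii). So we may replace $\varpi F_s$ by $F^\sigma$ with the same error.

Now $F^\sigma$ is a sum of products of functions of one block each. By Lemma \ref{special}(a),(b),
\[
\gamma_\h\int_\h F^\sigma\hat\eta_R\,dx=\gamma_\h\int_\Omega\sum_\xi c(\sigma,\xi)\prod_j\Wh_{\xi_j,s}(\sigma_jy_j)\,\eta_R(y)\,dy+O(R^{-\infty})\,.
\]
The terms of $\Lambda_s^0$ with sign vector different from $\sigma$ contribute $O(R^{-\infty})$ to $\Lambda_s^0(\eta_R)$, by non-stationary phase.
\end{proof}

If $k=0$, the proof just given shows directly that $E=0$. If $k>0$, apply Lemma \ref{test}(b) in each factor of the tensor product. Together with Lemma \ref{key} this gives
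\[
\|E\|\le C\,Q^{s+\kappa+2}(QR)^{\kappa-s}=C\,Q^{2\kappa+2}R^{\kappa-s}\,.
\]
We have $Q\le R^{2k^2}$, and $\kappa$ does not depend on $s$. For $s>\kappa+4k^2(\kappa+1)$, the right-hand side tends to $0$ as $R\to\infty$. Hence $E=0$. In view of \eqref{locint}, Theorem \ref{four} follows.\qed

\section{\bf From $\g$ to the symplectic space}\label{s:pull}

Fix $0\le\rho\in C_c^\infty(\g)$ of integral $1$, and let $\rho_\varepsilon$, $0<\varepsilon\le1$, be the associated approximate identity. For $\phi\in\Ss(\Wv)$ let $\nu=\tau_*(\phi\,dw)$ and $\nu_\varepsilon=\nu*\rho_\varepsilon\in\Ss(\g)$. Then $\hat\nu_\varepsilon(x)=\psi_\phi(x)\hat\rho(\varepsilon x)$, and this tends to $\psi_\phi$ in $\Ss_b$ for $b<N'$. Let $\mathsf d(y)$ be the least absolute value of a root or of a coordinate $z_i$ at $y$. It is a continuous invariant function on $\g$.

\begin{lem}\label{ui}
For each $\phi$ and $M$ there is $C$ such that, for all $\varepsilon$ and all $0<\delta\le1$,
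\[
\int_{\mathsf d(y)<\delta}(1+|y|)^M\,|\pi(y)|^{-1}\,|\nu_\varepsilon(y)|\,dy\le C\delta^{1/2}\,.
\]
The same holds with $\tau_*(|\phi|dw)$ in place of $|\nu_\varepsilon|dy$.
\end{lem}

\begin{proof}
Every Schwartz function is dominated by a non-negative one, so assume $\phi\ge0$. Let $\ell$ be a root or a coordinate. Let $Y\subseteq\h$ be the part of a chamber where $|\ell|<\delta$ and all $|z_i|<R$, with $R\ge1$. The set $Y$ is convex, with volume $O(R^l\delta)$ and boundary area $O(R^l)$. Proposition \ref{kernel}(a) and the divergence theorem give, for $x$ in any of our Cartan subalgebras,
\[
\Big|\int_YK(y,x)\,dy\Big|\le CR^l\min(\delta,|x|^{-1})\le CR^l\delta^{1/2}[x]^{-1/2l}\,.
\]
By Fourier inversion, $\mu_y(\nu_\varepsilon)$ is a constant times $\int\hat\mu_y(x)\hat\nu_\varepsilon(-x)dx$. Hence
\[
\int_Y|\pi(y)|\,\mu_y(\nu_\varepsilon)\,dy\le CR^l\delta^{1/2}\int_\g|\pi(x)|^{-1}[x]^{-1/2l}\varrho(x)^{-N'}dx\,.
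\]
The last integral is finite by \eqref{weyl} and \eqref{orb0}, because $r-1-N'\le-1$.

By \eqref{weyl}, the integral of $|\pi|^{-1}\nu_\varepsilon$ over $\{\mathsf d<\delta,\ |y|<R\}$ is therefore $O(R^l\delta^{1/2})$. Apply this to $(1+|w|^2)^{M+l+1}\phi$ and sum over dyadic $R$ to get the first assertion. The second follows by lower semicontinuity as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pull}]
The family $\phi\mapsto F_s(\psi_\phi)$, given by \eqref{Fs} with $b=N'$, is meromorphic for $\Re s<s_0+\frac12$. Its poles have at most the order of those of $F_s$. Let $\Re s<-\frac12$. Then
\[
F_s(\hat\nu_\varepsilon)=\int_\g\hat F_s\,\nu_\varepsilon\,dy\,.
\]
The left-hand side tends to $F_s(\psi_\phi)$. By \eqref{locint}, $\hat F_s$ is continuous on the regular set and is $O((1+|y|)^M|\pi|^{-1})$. Lemma \ref{ui} shows that the right-hand side tends to $\int\hat F_s\,d\nu$, and that this integral converges absolutely. The lemma also shows that $\tau$ is dominant, so $\tau(w)$ is generic for almost all $w$. By Theorem \ref{four},
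\begin{equation}\label{fF}
f_s(\phi)=F_s(\psi_\phi)\,.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the integral over $\G^+$]
Condition \eqref{conv} gives $\int_\g|F_{s_0}|\varrho^{-N'}dx<\infty$. So the function $F_s$ is locally integrable for $\Re s\ge s_0$ and continuous in $s$ there. It agrees with the continuation for $\Re s>s_0$. Hence there is no pole at $s_0$, and the value at $s_0$ is the function $F_{s_0}$. Approximating $\psi_\phi$ by compactly supported functions, we get from \eqref{fF} and \eqref{T}
\[
f_{s_0}(\phi)=\int_\g F_{s_0}\psi_\phi\,dx=\int_{\G^+}\check\Theta_\Pi(\tilde g)T(\tilde g)(\phi)\,dg\,.\qedhere
\]
\end{proof}

\section{\bf The special case of the orthogonal groups}\label{s:orth}

Let $\G=\Og(\Vv)$. The map $(L,x)\mapsto g=1_L\oplus c(x)$, with $L\in\mathcal L$ and $x\in\g_L^c$, is a diffeomorphism onto an open subset of full measure in $\G\setminus\G^+$. Conjugation along $\g/\g_L\simeq L^\perp$ has Jacobian
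\[
|\det{}_\R(1-c(x))_{L^\perp}|=2^{\dim\g/\g_L}\ch(x)^{-2}\,.
\]
The number $r$ of the group $\G_L$ is $r-1$. Therefore $dg=\ch(x)^{-2r}dx\,dL$.

The distribution $T(\tilde g)$ equals $\Theta_L(\tilde g)\chi_x$ times the Liouville measure of $\Wv_L$. Here $\Theta_L$ is, up to a locally constant factor of modulus one, the character of the Weil representation of $\Wv_L$; see \cite[Appendix G]{MPP25}. Define
\[
A^L_\Pi(x)=\check\Theta_\Pi(\tilde g)\,\Theta_L(\tilde g)\ch(x)^{-2r-2s_0}\qquad(x\in\g_L^c)\,,
\]
where $r$ and $s_0$ are those of $(\G,\G')$.

\begin{lem}\label{admL}
The function $A^L_\Pi$ is admissible on $\g_L$.
\end{lem}

\begin{proof}
Locally, $A_\Pi^L$ is a constant multiple of $\check\Theta_\Pi(\tilde g)\ch^{1-r}$. The conjugation map $\G\times\g_L^c\to\G$ is an algebraic submersion. So the equations given by the center of the enveloping algebra restrict to equations with regular coefficients on $\g_L^c$. Let $\pi_L$ be the product of the positive roots of $\g_L$.

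If $N$ is odd, then $g\in\SO(\Vv)$, and the Weyl denominator at $g$ is locally a constant multiple of $\pi_L\ch^{1-r}$. The proof of Lemma \ref{adm} applies without change.

Let $N=2p$. The twisted Weyl denominator at $g$ is of type $C_{p-1}$, and it too is locally a constant multiple of $\pi_L\ch^{1-r}$. The twisted character formula \cite{Wen01} identifies the radial parts, because the characters of finite dimensional representations span the invariant regular functions on this component. This gives the operators in (A2).

By \cite{Bou87}, $\Theta_\Pi$ is locally integrable, and near each semisimple point it descends to an invariant distribution on the Lie algebra of the centralizer, finite under the invariant operators with constant coefficients. Harish-Chandra's regularity theorem for that Lie algebra shows that the numerator is analytic off the real walls. It is thus an exponential polynomial on each component of $\h_\sigma$.

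That the coefficients are constant follows by the argument of \cite{FS74}. Suppose that their highest degree is $e>0$. Multiply $\Theta_\Pi$ by the character of a high tensor power of $\bigotimes_{i<p}\Lambda^i\Vv$, tensored with its conjugate if $\Vv$ is complex. The extreme exponents of this character are large and regular. So the product contains a term whose exponent is regular and whose coefficient has degree $e$. But the product is a finite sum of irreducible characters, and the numerator of an eigendistribution has constant coefficients at a regular exponent. This is a contradiction, and (A1) follows as in Lemma \ref{adm}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The pair $(\G_L,\G')$ satisfies \eqref{small}, and its family $f^L_s$ is meromorphic for $\Re s<s_0+1$. By \eqref{conv} and Fubini's theorem, the integral over $\G\setminus\G^+$ is
\[
\int_{\mathcal L}\int_{\g_L}A_\Pi^L\ch^{2s_0}\,\psi_{\phi|_{\Wv_L}}\,dx\,dL\,.
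\]
Moreover $A_\Pi^L\ch^{2s_0}\varrho^{-N'}$ is integrable on $\g_L$ for almost all $L$, hence for all $L$ by conjugation. The argument at the end of section \ref{s:pull} identifies the inner integral with $f_{s_0}^L(\phi|_{\Wv_L})$.
\end{proof}

\section{\bf Proof of Theorem \ref{sbo} and Corollary \ref{reg}}\label{s:sbo}

Let $\mathsf P=\Op\circ\mathcal K(f_\Pi)$. It commutes with $\wt\G\wt{\G'}$, because $f_\Pi$ is invariant. Put $\G_1=\SO(\Vv)$ if $\G$ is orthogonal and \eqref{conv} fails, and $\G_1=\G$ otherwise.

\begin{lem}\label{equiv}
If $\alpha\in C_c^\infty(\wt{\G_1})$ and $\Pi(\alpha)=0$, then $\mathsf P\,\omega(\alpha)=0$.
\end{lem}

\begin{proof}
Define $\phi_h\in\Ss(\Wv)$ by requiring that $f(\phi_h)$ be the value on $\phi$ of the twisted convolution of $f$ and $T(h)$, for all $f\in\Ss'(\Wv)$. Then $T(\tilde g)(\phi_h)=T(\tilde gh)(\phi)$, and we must show that $\int\alpha(h)f_\Pi(\phi_h)dh=0$. The hypothesis says that $\int\alpha(h)\check\Theta_\Pi(\tilde gh^{-1})dh=0$. If \eqref{conv} holds, the claim follows by a change of variables.

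In general, the same change of variables gives, for large $\Re t$,
\begin{equation}\label{zero}
0=\int\alpha(h)\int_{\G^+}\check\Theta_\Pi(\tilde g)\,T(\tilde gh)(\phi)\,\|gh\|^{-t}dg\,dh=\int\alpha(h)\,F_{s_0+t}\big(\psi_{\phi_h}Q_h^{-t}\big)\,dh\,,
\end{equation}
where
\[
Q_h(x)=\ch(x)^2\|c(x)h\|=\det\big((x-1)(x-1)^*+(x+1)hh^*(x+1)^*\big)^{1/2N'}\,.
\]
Uniformly for $h$ in a compact set, $Q_h$ is comparable to $\varrho^2$. By the Cauchy--Binet formula, $Q_h^{2N'}$ is a sum of squares of linear combinations of minors of $x$, and $\varrho^{4N'}$ is the sum of the squares of all the minors. Derivatives of minors are again combinations of minors. So every derivative of $Q_h$ is $O(Q_h)$.

Hence, near any $t_0$ with $\Re t_0>-\frac14$, the map $t\mapsto\psi_{\phi_h}Q_h^{-t}$ is holomorphic with values in $\Ss_b$, for $b=N'+2\Re t_0-\frac12$. This $b$ satisfies $b>r-1$ and $2\Re(s_0+t)<b-r$. So \eqref{zero} continues to $t=0$. Multiply by $t^m$, let $t\to0$ and use \eqref{fF}.
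\end{proof}

Suppose that $\G_1=\G$, and view $\mathsf P$ as an invariant sesquilinear form on the Harish-Chandra module of $\omega$. By Lemma \ref{equiv}, in the first variable it factors through the maximal $\Pi$-isotypic quotient $\Pi\otimes\Pi'_1$. Consequently, in the second variable it factors through the corresponding quotient for the Hermitian dual of $\Pi$. Let $Z$ be the quotient of $\Pi_1'$ by the radical, and assume $Z\neq0$.

By \cite{How89}, $\Pi'$ is the unique irreducible quotient of $Z$. The correspondence commutes with Hermitian duals, \cite{Prz88}, so $\Pi'$ is also the unique irreducible submodule of $Z$. But $\Pi'$ has multiplicity one in $\Pi_1'$, \cite{GW26}. Hence $Z=\Pi'$, and $f_\Pi$ is a multiple of $f_{\Pi\otimes\Pi'}$. (In the semistable range this irreducibility is due to He \cite{He00}.) If $\G_1\neq\G$, the form factors through the sum of the maximal isotypic quotients for $\Pi$ and $\Pi\otimes\det$, and we argue in the same way for each.

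We turn to non-vanishing. Put $F^*=\lim_{s\to s_0}(s-s_0)^mF_s$, with $m=0$ if \eqref{conv} holds. Then $F^*\neq0$.

\smallskip
\emph{Cases \textup{(a)} and \textup{(b)}.} In case (a), $\tau$ is a multiple of the matrix product $(w_1,w_2)\mapsto w_1w_2$. Let $\Wv^0$ be the set where $w_1$ has full rank. In case (b), let $\Wv^0$ be the set of surjective elements of $\Hom(\Vv',\Vv)$. In both cases $\tau:\Wv^0\to\g$ is a surjective submersion. The last term of \eqref{mainf} vanishes on $\Wv^0$. By \eqref{fF}, $f_\Pi|_{\Wv^0}=\tau^*\widehat{F^*}\neq0$.

\smallskip
\emph{Case \textup{(c)} and Corollary \ref{reg}.} The pairs in (c) are those of the corollary, and $s_0=-\frac12$. By Theorem \ref{four}, $(s-s_0)^mu_s(y)$ is holomorphic at $s_0$ for generic $y$. Lemma \ref{special}(d) on a small circle around $s_0$, together with the maximum principle, gives
\[
|(s-s_0)^mu_s(y)|\le C(1+|y|)^M\big(1+\mathsf d(y)^{-1/4}\big)|\pi(y)|^{-1}
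\]
inside the circle. This majorant is integrable against Schwartz functions on $\g$, by \eqref{weyl}. It is integrable against $\tau_*(|\phi|dw)$, by Lemma \ref{ui}. Letting $s$ increase to $s_0$, we obtain
\[
\widehat{F^*}=u^*\,,\qquad f_\Pi=u^*\circ\tau\,,
\]
both locally integrable. In particular $u^*(y)\neq0$ for some generic $y$. Such a $y$ is invertible. For the general linear and the complex pairs, $y$ is the image of a point where $\tau$ is submersive. So $f_\Pi\neq0$.

For the real unitary and symplectic pairs, $y$ defines a non-degenerate form on $\Vv$. Hence $y$ is the image of a submersive point for some space $\Vv''$ with $\dim\Vv''=\dim\Vv'$. In the symplectic case we may also give $\Vv''$ the discriminant of $\Vv'$.

For a space of signature $(p,q)$, the character of $\omega$ on $\wt\G$ is $\Theta_1^p\overline{\Theta_1}^{\,q}$, where $\Theta_1$ belongs to a line and $\Theta_1^2$ is real. In the unitary case $\g^c$ is connected. So in both cases, replacing $\Vv'$ by $\Vv''$ changes $A_\Pi$ by at most a sign. Thus $f_\Pi\neq0$ for $\Vv''$, and $\Pi$ occurs for $\Vv''$. By \cite{Pau98} and \cite{AB98}, $\Pi$ occurs for exactly one such space. So $\Vv''\simeq\Vv'$.

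\smallskip
\emph{Case \textup{(d)}.} The matrix coefficients of $\omega^\infty$ are $O(\Xi(g)\|g\|^{-1/2})$, and they lie in Harish-Chandra's Schwartz space of $\wt\G$. So $\omega|_{\wt\G}$ embeds in a multiple of the regular representation. Then $\Pi$ is square integrable, and \eqref{conv} holds. By the Plancherel formula, $\mathsf P$ is a positive multiple of the orthogonal projection onto the $\Pi$-isotypic component.\qed

\section{\bf Examples}\label{s:ex}

\subsection{\bf A compact member}
If $\G$ is compact, all blocks are elliptic, and \eqref{num} is Weyl's character formula. Our $s_0$ is the number $\delta-1$ of \cite{MPP25}, and the numbers $s_0\pm\lambda$ are integers. In the notation of \cite[Appendix D]{MPP25},
\[
\Wh_{\xi,s_0}(ib)=P_{\lambda-s_0,\,-\lambda-s_0}(b)\,e^{-|b|}\,.
\]
After rescaling, these are their functions $p_j$. As a distribution in $b$, the continuation of $\Wh_{\xi,s}$ is the Fourier transform in Lemma \ref{special}(a). At $s_0$ it acquires their terms $q_j(-\partial)\delta_0$. Thus \eqref{mainf} recovers their formula, now with its constant. If the compact member is the larger one, we apply \eqref{mainf} to the other member, and Theorem \ref{sbo}(d) gives the non-vanishing.

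\subsection{\bf Discrete series for $(\mathrm{SL}_2(\R),\Og_{p,q})$}
Let $p,q\ge1$, with $p+q\ge4$ even. Then $s_0=\frac{p+q}2-2$. Let $\Pi$ be a discrete series representation with Harish-Chandra parameter $\pm\lambda$, $\lambda\ge1$. On the elliptic set, $u_{s_0}$ is a Laguerre function, as in the compact case.

On the split Cartan subalgebra, $\Theta(\tilde c(x))$ has the sign $\sgn(1-x^2)^{(p-q)/2}$, up to a constant. So for both values of $\sigma$, \eqref{num} consists of one term $C\xi$, where $C\neq0$ and
\[
\xi(t)=\sgn(t)^\epsilon|t|^\lambda\,,\qquad\epsilon\equiv\lambda+1+\tfrac{p-q}2\pmod2\,.
\]
Therefore
\[
u_{s_0}(y)=\frac{\pi C}{|y|}\big(\Wh_{\xi,s_0}(y)+\Wh_{\xi,s_0}(-y)\big)\,,
\]
where $\pi$ now denotes the number. Since $1+s_0+\lambda-\epsilon\equiv q\pmod 2$, the factor $\Gamma_{\xi,s_0}$ vanishes exactly when $q$ is odd. So $f_\Pi$ vanishes on the open set where $\tau(w)$ is hyperbolic if $q$ is odd, and does not vanish there if $q$ is even.

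\appendix
\section{\bf The special functions $\Wh_{\xi,s}$}

The function $U_{\lambda,s}$ is entire in $(\lambda,s)$. For $\Re(s+\lambda)>-1$,
\begin{equation}\label{Uint}
U_{\lambda,s}(y)=\frac1{\Gamma(1+s+\lambda)}\int_0^\infty e^{-v}v^{s+\lambda}\Big(1+\frac{iv}{2y}\Big)^{s-\lambda}dv\,.
\end{equation}
As $y\to\infty$, uniformly for $|\arg(-iy)|\le\pi$ and locally uniformly in $(\lambda,s)$,
\begin{equation}\label{Uas}
U_{\lambda,s}(y)\sim\sum_{p\ge0}\frac{(1+s+\lambda)_p\,(\lambda-s)_p}{p!\,(2iy)^p}\,.
\end{equation}
See \cite[Chapter VI]{Erd53}. On a single block, put $e_{\xi,s}(x)=\xi\big(\frac{1-x}{1+x}\big)\ch(x)^{2s}$.

\begin{lem}\label{special}
\begin{enumerate}
\item[(a)] On an elliptic block, the Fourier transform of $e_{\xi,s}$ equals $\Wh_{\xi,s}$ away from $0$.
\item[(b)] On a real or complex block, let $\Re s$ be large. Let $\theta$ be a smooth cut-off with small support, equal to $1$ near $x=1$. Then the Fourier transform of $\theta e_{\xi,s}$ is $\Wh_{\xi,s}(y)+O(|y|^{-\infty})$ on closed subsectors of $\{\Re y\neq0\}$.
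\item[(c)] The function $v_\lambda(y)=e^{iy}y^{-s-1-\lambda}U_{\lambda,s}(y)$ satisfies $\hat Mv_\lambda=-\lambda v_\lambda$. The substitution $y\to-y$ changes $\hat M$ to $-\hat M$.
\item[(d)] If $s$ runs over a sufficiently small circle of radius $\varepsilon$ around $-\frac12$, then $\Wh_{\xi,s}(y)=O\big((1+|y|)^M(1+|y|^{-5\varepsilon})\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $x=ia$ and $y=ib$, the transform is $\int(1-ia)^{s+\lambda}(1+ia)^{s-\lambda}e^{-iab}da$. For $b>0$, put $v=1-ia$ and deform the contour to a loop around $(-\infty,0]$. Collapsing the loop and using \eqref{Uint} and the reflection formula gives \eqref{Well}. For $b<0$, replace $a$ by $-a$.

(b) With $v=1-x$,
\[
e_{\xi,s}=\frac{|2|_\Kb^s}{\xi(2)}\,\xi(v)\,|v|_\Kb^s\,\Big(1-\frac v2\Big)^{s-\lambda}\,,
\]
with the additional factor $(1-\bar v/2)^{s-\lambda'}$ if $\Kb=\C$. Tate's local functional equation states that, for $y\neq0$,
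\[
\int_\Kb\xi(v)|v|_\Kb^s\,e^{-i\tr(vy)}dv=\Gamma_{\xi,s}\,\xi(y)^{-1}|y|_\Kb^{-s-1}\,.
\]
Here the measure on $\C$ is twice the area. Expand the remaining factors in Taylor series at $v=0$. Multiplication by $v$ and $\bar v$ becomes $i\partial_y$ and $i\partial_{\bar y}$. The asymptotic expansion obtained is that of \eqref{Wsplit}, by \eqref{Uas}.

(c) With $v_\lambda=e^{iy}V(\zeta)$ and $\zeta=-2iy$, the equation becomes Kummer's equation
\[
\zeta V''+(2s+2-\zeta)V'-(1+s+\lambda)V=0\,.
\]

(d) On each half-line or half-plane, $\Wh_{\xi,s}$ is a bounded multiple of one or two solutions of the equation in (c). The exponents of that equation at $0$ are $0$ and $-2s-1$. At infinity use \eqref{Uas}.
\end{proof}

\end{document}
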